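\documentclass[oneside]{amsbook}
\usepackage{amssymb}
\renewcommand{\thechapter}{\Roman{chapter}}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}

\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

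\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{step}{Step}

\title{Fractionally Calabi--Yau algebras of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\begin{abstract}
We classify the fractionally Calabi--Yau algebras of dimension one among the
finite dimensional algebras of finite global dimension over an algebraically
closed field of characteristic zero. The connected ones are precisely the
algebras derived equivalent to a canonical algebra of tubular type.

The same holds for arbitrary smooth and proper dg algebras whose
Auslander--Reiten translate has finite order at least three. Here no
$t$-structure and no geometric realization is assumed.
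\end{abstract}

\tableofcontents

\chapter*{Notations and conventions}
The ground field $k$ is algebraically closed of characteristic zero, and
$(-)^\ast$ is the $k$-dual. For a dg algebra $A$ we write $\per(A)$ for the
triangulated category of perfect right modules, and $A^e=A^{\op}\otimes A$.
Tensor products are derived. Hochschild homology is graded homologically and
everything else cohomologically.

Functors between categories of the form $\per(A)$ are understood to come from
bimodules, and an isomorphism of such functors is an isomorphism in the derived
category of bimodules. For an ordinary algebra $\Lambda$ a relation
$F\cong\id$ in this sense is the same as one between triangle functors, as one
sees by evaluating on $\Lambda$.

A nonzero triangulated category is \emph{connected} if it is not the direct sum
of two nonzero triangulated subcategories. We call $A$ connected if $\per(A)$ is.

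\chapter*{Introduction}
Smooth proper varieties and finite dimensional algebras of finite global
dimension both give rise to dg algebras $A$ with the following two properties.
\begin{itemize}
\item $A$ is \emph{proper}: $H^\ast(A)$ is finite dimensional.
\item $A$ is \emph{smooth}: it is perfect as a module over $A^e$.
\end{itemize}
For such $A$ the category $\per(A)$ has the Serre functor $S=-\otimes_AA^\ast$.
Reiten and Van den Bergh \cite{RV} showed that having a Serre functor amounts to
having Auslander--Reiten triangles, the translate being $\tau=S[-1]$. We are
interested in the case where a power of $S$ is a shift.
\begin{itemize}
\item $A$ is \emph{fractionally Calabi--Yau of dimension $m/q$} if
$S^q\cong[m]$, where $q>0$.
\end{itemize}
Such algebras occur in singularity theory, in semiorthogonal decompositions of
Fano varieties \cite{Ku}, and in the theory of periodic self-injective algebras
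\cite{CDIM}. Dimension one means that $\tau$ has finite order. We call this
order the \emph{period} of $A$.

Kuznetsov asked for a classification of Calabi--Yau categories in dimensions
zero and one \cite[\S5]{Ku}. Recently Brav, Gao and Wang \cite{BGW} settled
dimension zero, also in the fractional case: the dimension is never negative,
and it is zero only for semisimple algebras. In dimension one their results
bound the Hochschild invariants. The known classifications start from
additional structure. Van Roosmalen \cite{vR} treats derived categories of
hereditary abelian categories, and Kikuta, Ouchi and Takahashi \cite{KOT} treat
categories with a stability condition of global dimension less than one. The
difficulty is to produce such structure from the Serre functor alone.

There are two families of examples in dimension one.
\begin{itemize}
\item[(a)] The derived category of an elliptic curve has period one.
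\item[(b)] A weighted projective line of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$
or $(2,3,6)$ has period $2$, $3$, $4$ or $6$ respectively. These types are
called \emph{tubular}. Each such line is derived equivalent to a canonical
algebra of the same type \cite{GL}.
\end{itemize}
Our main result says that (b) accounts for all finite dimensional algebras.

\begin{maintheorem}\label{thmA}
Let $\Lambda$ be a connected finite dimensional algebra of finite global
dimension. Then $\Lambda$ is fractionally Calabi--Yau of dimension one if and
only if it is derived equivalent to a canonical algebra of tubular type.
\end{maintheorem}

In particular such an algebra is piecewise hereditary, and it has $6$, $8$, $9$
or $10$ simple modules. For period at most two a single tilt proves the theorem.
For the other periods we do not use the module category at all, and we obtain
the following.

\begin{maintheorem}\label{thmB}
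Let $A$ be a connected smooth and proper dg algebra such that $\tau$ has finite
order $q\ge3$. Then $q$ is $3$, $4$ or $6$, and $A$ is derived Morita equivalent
to the canonical algebra of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ respectively.
\end{maintheorem}

Behind Theorem \ref{thmB} lies a statement about period one in the presence of
``complex multiplication''.

\begin{maintheorem}\label{thmC}
Let $A$ be a connected smooth and proper dg algebra with $S\cong[1]$. Suppose
that some autoequivalence of $\per(A)$ acts on $\HH_{-1}(A)$ by a root of unity
different from $\pm1$. Then $\per(A)$ is equivalent to the bounded derived
category of an elliptic curve.
\end{maintheorem}

Our starting point is the observation by which Reiten and Van den Bergh link
Serre duality with Auslander--Reiten theory. For $Z$ indecomposable, the
connecting map $Z\to SZ$ of the Auslander--Reiten triangle factors through
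\emph{every} nonzero map starting in $Z$ \cite[proof of Prop.~I.2.3]{RV}. We
apply this to two maps at once. The proof then runs as follows.
\begin{enumerate}
\item In Chapter \ref{chI} we show that a hereditary heart exists unless there
are indecomposables which connect an object with arbitrarily distant shifts of
itself. This adapts arguments of Happel and Zacharia \cite{HZ} and of Chen and
Ringel \cite{CR}.
\item Assume $S\cong[1]$. For such a long indecomposable the Auslander--Reiten
map has two factorizations lying far apart. In \S\ref{secPencil} we turn them
into a family of objects over a \emph{rational} curve, on which some class in
$\HH_1$ induces a nonzero $1$-form.
\item In \S\ref{secPrimes} we show that complex multiplication forbids such a
form. Reduction modulo primes $p\equiv-1\pmod q$ shows that the form is exact,
and reduction modulo primes $p\equiv1\pmod q$ then shows that it is zero. The
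model is Deuring's description of the supersingular and ordinary reductions of
an elliptic curve with complex multiplication. The technique of reduction is
that of Kaledin \cite{Ka} and Mathew \cite{Ma}, which is also used in \cite{BGW}.
\item In Chapter \ref{chIII} we pass from period $q$ to period one by a cyclic
cover, whose deck transformation provides the complex multiplication. Once a
hereditary heart is found, \cite{vR} applies.
\end{enumerate}

Finite global dimension cannot be dropped from Theorem \ref{thmA}. If $\Lambda$
is tubular, then the perfect complexes over $\Lambda\otimes k[x]/(x^2)$ satisfy
the same relation $S^q\cong[q]$. Two cases are not settled here. One is positive
characteristic. The other is that of general dg algebras of period one or two,
apart from those in Theorems \ref{thmA} and \ref{thmC}. For these periods the two
classes of primes in (3) coincide.

\mainmatter

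\chapter{Paths and hereditary hearts}\label{chI}
In this chapter $\Cscr$ is a $\Hom$-finite Krull--Schmidt triangulated category.
We call $\Cscr$ \emph{short} if for each object $X$ there is an $n_0$ such that
for $n\ge n_0$ no indecomposable $Z$ satisfies both
\[
\Hom(X[n],Z)\ne0\quad\text{and}\quad\Hom(Z,X)\ne0 .
\]
We prove that a connected short category has a hereditary heart. For derived
categories of finite dimensional algebras this is essentially the theorem of
Happel and Zacharia on strong global dimension \cite{HZ}. We need it without a
module category, so we give the proof.

\section{Shortening of paths}
The first lemma is due to Ringel (see \cite{CR}).

\begin{lemma}\label{cone}
Let $Y\xrightarrow{f}Y'\to W\to Y[1]$ be a triangle with $Y,Y'$ indecomposable
and $f\ne0$. If $W=W_0\oplus W_1$ with $W_0\neq0$, then the components
$Y'\to W_0$ and $W_0\to Y[1]$ are nonzero.
\end{lemma}
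\begin{proof}
If $Y'\to W_0$ is zero, then the projection $W\to W_0$ factors through $Y[1]$.
So $W_0\to Y[1]$ is a split monomorphism, and hence an isomorphism. This forces
$f=0$. The other half is dual.
\end{proof}

\begin{lemma}\label{shorten}
Let $X_0\to X_1\to X_2\to X_3$ be nonzero maps between indecomposables. Then
there are an indecomposable $Y$ and $\epsilon\in\{0,1\}$ such that
$\Hom(X_0[\epsilon],Y)\ne0$ and $\Hom(Y,X_3)\ne0$.
\end{lemma}
\begin{proof}
Suppose that there is no such $Y$. Let $\Escr$ be the closure of $\{X_1,X_2\}$
under extensions and direct summands, and put $s(Z)=\dim\Hom(X_1\oplus X_2,Z)$.
This function is additive on direct sums and subadditive on extensions. If
$s(Z)=0$ then $\Hom(\Escr,Z)=0$, so $s$ is positive on the nonzero objects
of $\Escr$.

Among the nonzero maps $g:U\to V$ between indecomposables of $\Escr$ with
$\Hom(X_0,U)\ne0$ and $\Hom(V,X_3)\ne0$, choose one for which $s(U)+s(V)$ is
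minimal. Complete it to a triangle
\[
U\xrightarrow{g}V\xrightarrow{(v_1,v_2)}W_1\oplus W_2\to U[1],
\]
where every indecomposable summand of $W_1$ has a nonzero map to $X_3$, and
$\Hom(W_2,X_3)=0$. By assumption $\Hom(X_0[1],W_1)=0$. Choose triangles
\[
Q_i\xrightarrow{u_i}V\xrightarrow{v_i}W_i\to Q_i[1]\qquad(i=1,2).
\]
The octahedral axiom for $V\to W_1\oplus W_2\to W_2$ gives a triangle
\begin{equation}\label{tri1}
W_1[-1]\to U\to Q_2\xrightarrow{v_1u_2}W_1 .
\end{equation}
The same axiom for $Q_1\to Q_1\oplus Q_2\to V$ shows that $(u_1,u_2)$ and
$v_1u_2$ have isomorphic cones. So there is also a triangle
\begin{equation}\label{tri2}
V[-1]\to U\to Q_1\oplus Q_2\to V .
\end{equation}
In particular $Q_1,Q_2\in\Escr$. Since $v_1g=0$ and $g\ne0$, the map $v_1$ is not
invertible, and so $Q_1\ne0$.

From \eqref{tri1} we get $\Hom(X_0,Q_2)\ne0$, and from $\Hom(W_2,X_3)=0$ we get
$\Hom(Q_2,X_3)\ne0$. Thus $Q_2$ has indecomposable summands $U'$ and $V'$ with
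$\Hom(X_0,U')\ne0$ and $\Hom(V',X_3)\ne0$. By assumption they are not
isomorphic. Hence $Q_1\oplus Q_2$ has at least three indecomposable summands, so
the first map in \eqref{tri2} is nonzero. Lemma \ref{cone} now provides nonzero
maps $U'\to V$ and $U\to V'$. As
\[
s(U')+s(V')\le s(Q_2)<s(Q_1)+s(Q_2)\le s(U)+s(V),
\]
one of these two maps contradicts the choice of $g$.
\end{proof}

\section{Construction of a hereditary heart}
As in \cite{CR}, a \emph{path} is a sequence of indecomposables $Y_0,\dots,Y_r$
such that for each $i$ either $\Hom(Y_i,Y_{i+1})\ne0$ or $Y_{i+1}=Y_i[1]$. We
write $Y_0\leadsto Y_r$. Lemma \ref{cone} shows that for indecomposables
\begin{equation}\label{back}
\Hom(Y,Y')\ne0\quad\Longrightarrow\quad Y\leadsto Y'\leadsto Y[1].
\end{equation}

\begin{proposition}\label{heart}
If $\Cscr$ is connected and short, then it has a bounded $t$-structure whose
heart $\Hscr$ satisfies $\Hom(\Hscr,\Hscr[n])=0$ for $n\ne0,1$.
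\end{proposition}
\begin{proof}
Fix an indecomposable $X$. We first show that there is no path $X[1]\leadsto X$.
Otherwise there are paths $X[n]\leadsto X$ for all $n>0$. A step
$Y_{i+1}=Y_i[1]$ can be removed by shifting $Y_0,\dots,Y_i$ once. When all such
steps are gone, Lemma \ref{shorten} lets us shorten the path from the left until
two steps remain. Neither operation decreases $n$, so $\Cscr$ would not be short.

By \eqref{back} the relation ``$Y\leadsto Y'[m]$ for some $m\in\ZZ$'' is an
equivalence relation on indecomposables. Its classes are stable under shifts,
and there are no nonzero maps between different classes. Since $\Cscr$ is
connected there is only one class. So for each indecomposable $Y$ there are
paths $X[n]\leadsto Y\leadsto X[m]$, and by the first paragraph $n\le m$. Hence
we may define
\[
\deg Y=\max\{n\mid X[n]\leadsto Y\}.
\]
Then $\deg Y[1]=\deg Y+1$. If $\Hom(Y,Y')\ne0$, then \eqref{back} gives
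$\deg Y\le\deg Y'\le\deg Y+1$. It follows that the direct sums of
indecomposables of degree $\ge0$ form the aisle of a split bounded
$t$-structure, and that its heart has the stated property.
\end{proof}

\chapter{Calabi--Yau categories of dimension one}\label{chII}
In this chapter we show that a smooth and proper dg algebra with $S\cong[1]$ and
with complex multiplication has a short category of perfect modules. Section
\ref{secHH} lists what we need about Hochschild homology. In Section
\ref{secPencil} we construct a nonzero $1$-form from the failure of shortness,
and in Section \ref{secPrimes} we prove that it has to vanish.

\section{Preliminaries on Hochschild homology}\label{secHH}
Let $A$ be a dg algebra. The first three facts below are standard (see
\cite{Sh} and \cite[\S2]{BGW}).
\begin{itemize}
\item[(H1)] For $X\in\per(A)$ there are trace maps
$\tr:\Hom(X,X[i])\to\HH_{-i}(A)$. They commute with functors and satisfy
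$\tr(fg)=\pm\tr(gf)$. One puts $\ch(X)=\tr(\id_X)$. A class $\theta\in\HH^i(A)$
gives natural maps $\theta_X:X\to X[i]$, and $\theta\cap\ch(X)=\pm\tr(\theta_X)$.
\item[(H2)] For a bimodule $N$ we have
$\HH_{-1}(A,N)^\ast=\Hom_{A^e}(N,A^\ast[-1])$. A functional $t$ corresponds to
an isomorphism if and only if $(a,x)\mapsto t[ax]$ is a perfect pairing between
$H^\ast(A)$ and $H^{1-\ast}(N)$. If $A$ is proper and $t$ corresponds to an
isomorphism $A\cong A^\ast[-1]$, then for $X,Y\in\per(A)$ the pairing
\[
\Hom(Y,X[1])\times\Hom(X,Y)\to k,\qquad(f,g)\mapsto t(\tr(fg))
\]
is perfect.
\item[(H3)] There is a natural isomorphism $\HH_\ast(A^{\op})\cong\HH_\ast(A)$.
If $A$ is smooth and proper, there is a perfect pairing
$\HH_i(A^{\op})\times\HH_{-i}(A)\to k$ which is invariant under
autoequivalences. For an algebra $R$ and $\Mscr\in\per(A\otimes R)$, the functor
\[
\Phi_\Mscr=\RHom_A(-,\Mscr):\per(A^{\op})=\per(A)^{\op}\to\per(R)
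\]
acts on Hochschild homology by pairing with
$\ch(\Mscr)\in\HH_\ast(A)\otimes\HH_\ast(R)$.
\end{itemize}
We also use the following case of \cite[Thm.~1.4]{BGW}.
\begin{itemize}
\item[(H4)] Let $A\neq0$ be smooth and proper with $S^q\cong[q]$ for some $q>0$.
Then $\HH^i(A)=0$ for $i<0$, $\HH_i(A)=0$ for $|i|>1$, and $\HH^0(A)$ is a
finite product of copies of $k$.
\end{itemize}
By a \emph{rational curve} we mean a ring $R=k[\lambda,1/f]$ with
$0\ne f\in k[\lambda]$. Its only nonzero Hochschild homology groups are
$\HH_0(R)=R$ and $\HH_1(R)=\Omega^1_R$.

\section{Pencils obtained from Auslander--Reiten triangles}\label{secPencil}
In this section $A$ is smooth and proper with $S\cong[1]$, and $t$ is a
functional on $\HH_{-1}(A)$ giving this isomorphism. The next lemma is the
observation from \cite{RV} mentioned in the introduction.

\begin{lemma}\label{AR}
Let $Z\in\per(A)$ be indecomposable. There is a map $h:Z\to Z[1]$ with
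$\tr(h)\ne0$ which factors through every nonzero map $g:Z\to M$.
\end{lemma}
\begin{proof}
Under the pairing in (H2), let $h$ correspond to the residue map $\End(Z)\to k$.
Then $t(\tr(h))=1$. The maps $Z\to Z[1]$ which factor through $g$ form the
orthogonal complement of $\{a\in\End(Z)\mid ga=0\}$. This is a proper right
ideal, so it lies in the radical, and hence it is orthogonal to $h$.
\end{proof}

\begin{proposition}\label{pencil}
If $\per(A)$ is not short, then there are a rational curve $R$ and an object
$\Mscr\in\per(A\otimes R)$ such that $\Phi_\Mscr$ induces a nonzero map
$\HH_1(A^{\op})\to\Omega^1_R$.
\end{proposition}
\begin{proof}
By Serre duality there is an object $M$ such that for arbitrarily large $n$ we
can find an indecomposable $Z$ and nonzero maps $g:Z\to M$ and $g':Z\to M[n]$.
How large we need $n$ to be will depend only on $A$ and $M$.

\setcounter{step}{0}
\begin{step}
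\emph{We construct a pencil through $M\oplus M[n]$.} By Lemma \ref{AR} we may
write $h=fg=f'g'$. Form the triangle
\[
Z\xrightarrow{(g,g')}M\oplus M[n]\xrightarrow{v}N\xrightarrow{\delta}Z[1].
\]
The map $(f,-f'):M\oplus M[n]\to Z[1]$ vanishes on $Z$, so it equals $ev$ for
some $e:N\to Z[1]$. Let $R=k[\lambda]$, and let $E\in\per(A\otimes R)$ be the
cocone of
\[
\delta+\lambda e:N\otimes R\to Z[1]\otimes R .
\]
Its derived fibre at $\lambda=0$ is $E_0=M\oplus M[n]$.

Let $\theta\in\HH^1(A\otimes R)$ be the class of the derivation
$\partial/\partial\lambda$. The Kodaira--Spencer map $\theta_E$ is obtained by
differentiating the differential of $E$. So up to sign its fibre at $0$ is
\[
E_0\xrightarrow{v}N\xrightarrow{e}Z[1]\xrightarrow{(g,g')[1]}E_0[1].
\]
The component $M\to M[1]$ of this map is $g[1]f$, and by (H1)
\begin{equation}\label{nonzero}
\tr(g[1]f)=\pm\tr(h)\ne0 .
\end{equation}
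\end{step}

\begin{step}
\emph{The decomposition of $E_0$ extends to a Zariski neighbourhood of $0$.}
Let $W$ be $E$ regarded as a complex of $R$-modules. It is perfect, since $A$ is
proper. As $R$ is a principal ideal domain, $W$ is the sum of its shifted
cohomology modules, and $H^i(W)/\lambda H^i(W)$ embeds in $H^i(E_0)$. Choose $a$
such that $H^i(M)=0$ for $|i|>a$. After inverting a polynomial which does not
vanish at $0$, we have $W=W'\oplus W''$, where $W'$ has its cohomology in
degrees $[-a,a]$ and $W''$ in degrees $[-a-n,a-n]$. We keep the name $R$ for the
localized ring.

Since $A$ is smooth, there is a $c$ such that the bimodule $A$ is obtained from
the $(A\otimes A)[i]$ with $|i|\le c$ by extensions and direct summands. Apply
$E\otimes_A-$. We find that $E$ is obtained in the same way from the
$(W\otimes A)[i]$ with $|i|\le c$. Let $\Pscr'$ and $\Pscr''$ be the classes of
objects obtained in this way from $W'$ and from $W''$. We have
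\[
\RHom_{A\otimes R}(W'\otimes A,W''\otimes A)=\RHom_R(W',W'')\otimes A,
\]
and similarly with $W'$ and $W''$ interchanged. So for large $n$ there are no
nonzero maps of degree $0$ or $1$ between $\Pscr'$ and $\Pscr''$, in either
direction. The objects $P'\oplus P''$ with $P'\in\Pscr'$ and $P''\in\Pscr''$
therefore form a class closed under extensions and direct summands. Hence
\[
E=\Mscr\oplus\Mscr''\quad\text{with }\Mscr\in\Pscr'\text{ and }\Mscr''\in\Pscr''.
\]
The fibre $\Mscr_0$ and the object $M$ are built by extensions and summands from
objects $A[i]$ with $|i|$ bounded independently of $n$. The same is true of
$\Mscr''_0[-n]$. So for large $n$ there are no nonzero maps between
$\Mscr_0\oplus M$ and $\Mscr''_0\oplus M[n]$. The two decompositions of $E_0$
must then agree, and $\Mscr_0=M$.
\end{step}

\begin{step}
\emph{The $1$-form is nonzero.} By naturality $\theta_\Mscr$ is the component of
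$\theta_E$ on $\Mscr$, so its fibre at $0$ is $\pm g[1]f$. By \eqref{nonzero}
and (H1) we get $\theta\cap\ch(\Mscr)\ne0$. On
\[
\HH_0(A\otimes R)=\HH_0(A)\otimes R\ \oplus\ \HH_{-1}(A)\otimes\Omega^1_R
\]
the operator $\theta\cap-$ is, up to sign, contraction with
$\partial/\partial\lambda$. It kills the first summand. So $\ch(\Mscr)$ has a
nonzero component in the second summand, and (H3) finishes the proof.\qedhere
\end{step}
\end{proof}

\section{Reduction modulo primes}\label{secPrimes}
We recall some facts on topological Hochschild homology. Let $\FF$ be a finite
field of characteristic $p$, and let $B$ be a dg algebra over $\FF$. The groups
$\HH$, $\HC^-$ and $\HP$ are taken relative to $\FF$. All maps below are natural
for $\FF$-linear functors between categories of perfect modules. For (T1)--(T3)
see \cite[\S\S2--3]{Ma}, in particular Propositions 2.15 and 3.4. For (T4) see
\cite{He} or \cite[Cor.~8.18]{BMS}.
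\begin{itemize}
\item[(T1)] $\THH_\ast(B)$ is a module over $\THH_\ast(\FF)=\FF[b]$, where $b$
has degree $2$. There is a long exact sequence
\[
\cdots\to\THH_{i-2}(B)\xrightarrow{b}\THH_i(B)\to\HH_i(B)\to\THH_{i-3}(B)\to\cdots
\]
\item[(T2)] The cyclotomic Frobenius induces additive maps
$\varphi:\THH_i(B)\to\HP_i(B)$ with $\varphi(cx)=c^p\varphi(x)$ for $c\in\FF$.
\item[(T3)] If $B$ is smooth and proper, then $\varphi$ induces a bijection
$\THH_\ast(B)[1/b]\to\HP_\ast(B)$. If in addition the spectral sequence from
$\HH_\ast(B)$ to $\HP_\ast(B)$ degenerates, then $\THH_\ast(B)$ is finite free
over $\FF[b]$.
\item[(T4)] If $B$ is the coordinate ring of a smooth affine curve, then
$\THH_i(B)=0$ for $i<0$, and $\varphi$ is injective on $\THH_1(B)=\Omega^1_B$.
\end{itemize}

\begin{proposition}\label{noforms}
Let $B$ be a smooth and proper dg algebra over $k$ with $\HH_i(B)=0$ for
$|i|>1$. Let $\xi\in k$ be a root of unity of order $q\ge3$. Suppose that an
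autoequivalence $\sigma$ of $\per(B)$ acts on $\HH_1(B)$ by $\xi$ and on
$\HH_{-1}(B)$ by $\xi^{-1}$. Then for every rational curve $R$, every functor
$\Phi:\per(B)\to\per(R)$ induces the zero map $\HH_1(B)\to\Omega^1_R$.
\end{proposition}
\begin{proof}
\setcounter{step}{0}
\begin{step}
\emph{Spreading out.} Write $R=k[\lambda,1/\prod_j(\lambda-c_j)]$ with distinct
$c_j$. By \cite{To2} the dg algebra $B$ comes from a smooth and proper dg
algebra $B_O$ over a finitely generated subring $O\subset k$. We enlarge $O$ so
that it contains $\xi$, $(\xi-\xi^{-1})^{-1}$, the $c_j$ and the
$(c_i-c_j)^{-1}$. The functors $\sigma$ and $\Phi$ are given by perfect
bimodules, so we may assume that they are defined over $O$ as well.

After inverting an element of $O$, the Hochschild homology of $B_O$ over $O$ is
finite free. It then embeds in $\HH_\ast(B)$ and commutes with base change. In
particular it lives in degrees $-1,0,1$, and $\sigma$ acts on $\HH_{\pm1}$ by
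$\xi^{\pm1}$. Connes' operator vanishes on it, since it vanishes on
$\HH_\ast(B)$ by Kaledin's degeneration theorem \cite{Ka}.

Let $\omega_1,\dots,\omega_r$ be a basis of $\HH_1(B_O)$ and put
$\alpha_i=\Phi(\omega_i)$. These are $1$-forms with coefficients in $O$, and we
have to show that they are zero. For $0\ne x\in O$ the ring $O[1/x]$ has finite
residue fields of all but finitely many characteristics. So Dirichlet's theorem
gives, for either choice of sign:
\begin{itemize}
\item[$(\ast)$] An element of $O$ is zero if it vanishes in every finite residue
field of characteristic $p\equiv\pm1\pmod q$.
\end{itemize}
\end{step}

\begin{step}
\emph{Eigenspaces.} Let $\FF$ be a finite residue field of $O$, of
characteristic $p$. We denote reduction to $\FF$ by a bar. The differentials in
the spectral sequence from $\HH_\ast(\bar B)$ to $\HP_\ast(\bar B)$ raise the
Hochschild degree by $1,3,5,\dots$. The first is Connes' operator, and the others
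vanish for degree reasons. So the spectral sequence degenerates, and we have an
exact sequence
\[
0\to\HH_1(\bar B)\to\HP_1(\bar B)\to\HH_{-1}(\bar B)\to0 .
\]
Here the first map is $\HH_1=\HC^-_1\to\HP_1$. For $\bar R$ the corresponding
map is the projection $\Omega^1_{\bar R}\to\Omega^1_{\bar R}/d\bar R$. Since
$\xi\ne\xi^{-1}$ in $\FF$, we have a decomposition
$\HP_1(\bar B)=P_\xi\oplus P_{\xi^{-1}}$ into eigenspaces of $\sigma$, with
$P_\xi=\HH_1(\bar B)$. Thus
\begin{equation}\label{exact}
\Phi(P_\xi)=0\quad\Longleftrightarrow\quad\text{all }\bar\alpha_i\text{ are exact}.
\end{equation}
By (T1) and (T3) the module $\THH_\ast(\bar B)$ is free on generators of degrees
$-1,0,1$. Hence $\THH_{-1}(\bar B)=\HH_{-1}(\bar B)$, the sequence
\[
0\to\THH_{-1}(\bar B)\xrightarrow{b}\THH_1(\bar B)\to\HH_1(\bar B)\to0
\]
is exact, and $\varphi:\THH_1(\bar B)\to\HP_1(\bar B)$ is bijective. So we also
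have a decomposition $\THH_1(\bar B)=T_\xi\oplus T_{\xi^{-1}}$, in which $T_\xi$
maps onto $\HH_1(\bar B)$ and $T_{\xi^{-1}}=b\THH_{-1}(\bar B)$. Since
$\THH_{-1}(\bar R)=0$ we have
\begin{equation}\label{kill}
\Phi(T_{\xi^{-1}})=0 .
\end{equation}
Finally $\varphi$ is $p$-linear and commutes with $\sigma$. Therefore
$\varphi(T_\eta)=P_{\eta^p}$ for $\eta=\xi^{\pm1}$ and $p\equiv\pm1\pmod q$.
\end{step}

\begin{step}
\emph{The forms $\alpha_i$ are exact.} Let $p\equiv-1\pmod q$. Then
$P_\xi=\varphi(T_{\xi^{-1}})$, which $\Phi$ kills by \eqref{kill}. By
\eqref{exact} the $\bar\alpha_i$ are exact, so their residues at the $c_j$
vanish. By $(\ast)$ the residues of the $\alpha_i$ themselves vanish. On a
rational curve in characteristic zero this means that the $\alpha_i$ are exact.
After inverting an integer, they have primitives with coefficients in $O$.
\end{step}

\begin{step}
\emph{The forms $\alpha_i$ are zero.} Now let $p\equiv1\pmod q$. By the previous
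step and \eqref{exact} we have $\Phi(P_\xi)=0$. Let $w_i\in T_\xi$ be a lift of
$\bar\omega_i$. Then $\Phi(w_i)=\bar\alpha_i$ in
$\THH_1(\bar R)=\Omega^1_{\bar R}$, and $\varphi(w_i)\in P_\xi$. Hence
\[
\varphi(\bar\alpha_i)=\Phi(\varphi(w_i))=0 .
\]
By (T4) we get $\bar\alpha_i=0$, and $(\ast)$ gives $\alpha_i=0$.\qedhere
\end{step}
\end{proof}

We can now prove the main result of this chapter.

\begin{theorem}\label{cm}
Let $A$ be smooth and proper with $S\cong[1]$. If an autoequivalence of
$\per(A)$ acts on $\HH_{-1}(A)$ by a root of unity of order at least $3$, then
$\per(A)$ is short.
\end{theorem}
\begin{proof}
Call the root of unity $\xi^{-1}$. By (H3) the induced autoequivalence of
$\per(A^{\op})$ acts on $\HH_{-1}(A^{\op})$ by $\xi^{-1}$ and on
$\HH_1(A^{\op})$ by $\xi$. In view of (H4), Proposition \ref{noforms} applies to
$B=A^{\op}$. So there is no family $\Mscr$ as in Proposition \ref{pencil}.
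\end{proof}

\chapter{The classification}\label{chIII}
In Section \ref{secCover} we construct a cover to which Theorem \ref{cm}
applies, and in Section \ref{secThree} we deduce Theorems \ref{thmB} and
\ref{thmC}. The remaining case of Theorem \ref{thmA} is treated in
Section \ref{secTwo}.

\section{The cyclic cover}\label{secCover}
The following is an analogue of the canonical cover of a variety with torsion
canonical bundle. A similar cover is constructed in \cite[\S3]{BGW} for a tensor
power of the category. We need it for the category itself, so that the
dimension stays equal to one.

\begin{proposition}\label{cover}
Let $A$ be connected, smooth and proper, of period $q$. After replacing $A$ by a
derived Morita equivalent dg algebra, there is a finite cyclic group $G$ acting
on $A$ such that $B=A\rtimes G$ has the following properties.
\begin{enumerate}
\item $B$ is smooth and proper, and its Serre functor is $[1]$.
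\item Some automorphism of $B$ acts on $\HH_{-1}(B)$ by a primitive $q$-th root
of unity.
\end{enumerate}
\end{proposition}
\begin{proof}
By (H4) and connectedness we have $\HH^0(A)=k$ and $\HH^i(A)=0$ for $i<0$. So
the space of autoequivalences of the dg category of perfect $A$-modules has
$\pi_1=k^\times$ and no higher homotopy groups \cite{To1}. The only obstruction
to extending $\tau$ to a coherent action of $\ZZ/q$ therefore lies in
$H^3(\ZZ/q,k^\times)\cong H^4(\ZZ/q,\ZZ)$. This group is generated by the square
of a generator of $H^2(\ZZ/q,\ZZ)$, and the inflation of that generator to
$\ZZ/q^2$ is divisible by $q$. Hence $G=\ZZ/q^2$ acts coherently.

Choose a strict model for this action, and replace $A$ by the endomorphism dg
algebra of the sum of the $G$-translates of a generator. Then $G$ acts on $A$ by
automorphisms. For a suitable generator $\gamma$ of $G$ we have
\[
B=\bigoplus_{j\in\ZZ/q^2}A\gamma^j,\qquad A\gamma\cong A^\ast[-1]
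\ \text{ as $A$-bimodules.}
\]

\begin{enumerate}
\item Clearly $B$ is proper. Since $|G|$ is invertible, the bimodule $B$ is a
summand of $B\otimes_AB$, which is perfect. So $B$ is smooth. There is the usual
decomposition into coinvariants
\[
\HH_\ast(B)=\bigoplus_j\HH_\ast(A,A\gamma^j)_G ,
\]
and $\gamma^j$ acts trivially on $\HH_\ast(A,A\gamma^j)$, because on Hochschild
chains it is the full rotation, which is homotopic to the identity \cite{GJ}. As
$\gamma$ generates $G$, the summand for $j=1$ is $\HH_\ast(A,A\gamma)$ itself.

Let $t$ be the functional on $\HH_{-1}(B)$ which is given on this summand by the
isomorphism $A\gamma\cong A^\ast[-1]$, and which is zero on the other summands.
For $a,a'\in H^\ast(A)$ we have
\[
t[a\gamma^i\cdot a'\gamma^{1-i}]=t[a\cdot\gamma^i(a')\gamma].
\]
By (H2) this is a perfect pairing between $H^\ast(A\gamma^i)$ and
$H^{1-\ast}(A\gamma^{1-i})$. Using (H2) again, $t$ defines an isomorphism
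$B\cong B^\ast[-1]$.

\item Let $\zeta$ be a primitive $q$-th root of unity, and define an
automorphism of $B$ by $\sigma(a\gamma^j)=\zeta^ja\gamma^j$. Then
$t\circ\sigma=\zeta t$. By (H2) and part 1, $\HH_{-1}(B)^\ast$ is generated by
$t$ as a module over $\HH^0(B)$. So it is enough to show that $\sigma$ acts
trivially on $\HH^0(B)$.

We have an isomorphism of $G$-graded algebras (see \cite{Pe})
\[
\HH^0(B)=\bigoplus_j\Hom_{A^e}(A,A\gamma^j)^G ,
\]
and $\sigma$ acts on the $j$-th summand by $\zeta^j$. Let $x\ne0$ lie in this
summand. By (H4) the algebra $\HH^0(B)$ is reduced, so $x^{|G|}$ is a nonzero
element of $\HH^0(A)=k$. Thus $x$ is a unit, and $x:A\to A\gamma^j$ is an
isomorphism. This says $\tau^j\cong\id$. Hence $q$ divides $j$, and
$\zeta^j=1$.\qedhere
\end{enumerate}
\end{proof}

\section{The case of period at least three}\label{secThree}
Van Roosmalen \cite{vR} proved the following. A connected $\Ext$-finite
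hereditary abelian category over $k$, whose bounded derived category is
fractionally Calabi--Yau, is derived equivalent to one of these:
\begin{itemize}
\item the finite dimensional representations of a Dynkin quiver;
\item the finite dimensional nilpotent representations of an oriented cycle;
\item the coherent sheaves on an elliptic curve;
\item the coherent sheaves on a weighted projective line of tubular type.
\end{itemize}
We use this in the following form.

\begin{lemma}\label{list}
Let $A$ be connected, smooth and proper, of finite period $q$. Suppose that
$\per(A)$ has a bounded $t$-structure whose heart $\Hscr$ satisfies
$\Hom(\Hscr,\Hscr[n])=0$ for $n\ge2$. Then either $q=1$ and
$\per(A)\cong D^b(\coh E)$ for an elliptic curve $E$, or $A$ is derived Morita
equivalent to a canonical algebra of tubular type. In the second case $q$ is the
least common multiple of the weights.
\end{lemma}
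\begin{proof}
The heart $\Hscr$ is hereditary, and since $\per(A)$ is algebraic there is a
triangle equivalence $D^b(\Hscr)\cong\per(A)$ \cite{CR}. We go through van
Roosmalen's list. For a Dynkin quiver a power of $\tau$ is $[-2]$, so $\tau$ has
infinite order. The category $\per(A)$ is saturated \cite{TV}, whereas the
nilpotent representations of an oriented cycle are not \cite[Lemma~V.1.1]{RV}.

For an elliptic curve the equivalence can be chosen at the dg level, by
uniqueness of enhancements \cite{LO}, and so $q=1$. For a weighted projective
line, $\per(A)$ contains a tilting object whose endomorphism ring is a canonical
algebra. Here $\tau$ is the twist by the dualizing element, whose order in the
tubular case is the least common multiple of the weights \cite{GL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Combine Theorem \ref{cm}, Proposition \ref{heart} and Lemma \ref{list}.
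\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $B=A\rtimes G$ be as in Proposition \ref{cover}. Since $q\ge3$, Theorem
\ref{cm} shows that $\per(B)$ is short. We claim that $\per(A)$ is short too.

The induction functor $I=-\otimes_AB$ is both left and right adjoint to the
restriction $\per(B)\to\per(A)$. Let $Z\in\per(A)$ be indecomposable, with
$\Hom(X[n],Z)\ne0$ and $\Hom(Z,X)\ne0$. The restriction of $IZ$ has $Z$ as a
summand. By the Krull--Schmidt theorem the same holds for some indecomposable
summand $Z'$ of $IZ$. Adjunction gives
\[
\Hom(IX[n],Z')\ne0\quad\text{and}\quad\Hom(Z',IX)\ne0 .
\]
So $n$ is bounded above in terms of $IX$, which proves the claim. Now apply
Proposition \ref{heart} and Lemma \ref{list}.
\end{proof}

\section{The case of period at most two}\label{secTwo}
In this section we use the standard $t$-structure $(D^{\le0},D^{\ge0})$ of a
finite dimensional algebra.

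\begin{proposition}\label{two}
Let $\Lambda$ be a finite dimensional algebra of finite global dimension with
$\tau^2\cong\id$. Then $D^b(\md\Lambda)$ has a bounded $t$-structure whose heart
$\Hscr$ satisfies $\Hom(\Hscr,\Hscr[n])=0$ for $n\ge2$.
\end{proposition}
\begin{proof}
We have $SD^{\le0}\subset D^{\le0}$, and since
$S^{-1}=\RHom_\Lambda(\Lambda^\ast,-)$ also $S^{-1}D^{\ge0}\subset D^{\ge0}$.
From $\tau\cong\tau^{-1}=S^{-1}[1]$ we get $\tau D^{\ge1}\subset D^{\ge0}$. Put
\[
\Uscr=D^{\le0}\cap\tau D^{\le0}
=\{X\in D^{\le0}\mid\Hom(X,\tau D^{\ge1})=0\}.
\]
For $X\in D^{\le0}$ and $Y\in D^{\ge0}$ we have
$\Hom(X,Y)=\Hom(H^0X,H^0Y)$. Hence
$\Uscr=\{X\in D^{\le0}\mid H^0X\in\Tscr\}$, where
\[
\Tscr=\{M\in\md\Lambda\mid\Hom(M,H^0Y)=0\text{ for all }Y\in\tau D^{\ge1}\}.
\]
This is a torsion class in $\md\Lambda$, so $\Uscr$ is the aisle of a bounded
$t$-structure \cite{HRS}. Since $\tau^2\cong\id$ we have $\tau\Uscr=\Uscr$, and
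so the heart $\Hscr$ is stable under $\tau$. For $X,Y\in\Hscr$ and $n\ge2$,
Serre duality gives
\[
\Hom(X,Y[n])\cong\Hom(Y,\tau X[1-n])^\ast=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Canonical algebras of tubular type have finite period \cite{GL}. Conversely, let
$\Lambda$ have period $q$. It is smooth, since it has finite global dimension and
$k$ is algebraically closed. If $q\ge3$ we apply Theorem \ref{thmB}. If $q\le2$
we apply Proposition \ref{two} and Lemma \ref{list}. An elliptic curve cannot
occur, because $S\Lambda=\Lambda^\ast$ is not isomorphic to $\Lambda[1]$.
\end{proof}

\backmatter

\end{document}
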